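\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{probl}{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\def\RR{\mathbb{R}}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\dd{\mathrm{d}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\dist}{dist}

\title[Fibres and thickness in the moment problem]{Fibres and thickness in the infinite dimensional moment problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $L$ be a linear functional on a unital commutative real algebra $A$ whose restriction to each finitely generated subalgebra has a representing measure. Infusino, Kuhlmann, Kuna and Michalski showed that $L$ itself has one exactly when these finite dimensional solutions can be chosen to satisfy a thickness condition (for the cylinder $\sigma$-algebra) or Prokhorov's condition (for Radon measures). We eliminate both conditions under purely algebraic assumptions on the fibres of $A$ over a small subalgebra, and we obtain Borel measures on arbitrary closed sets. This covers all localizations of countably generated algebras, all domains of transcendence degree one, and all algebras with fewer than $\kappa_0$ generators, where $\kappa_0$ is the least number of null sets covering some compact Radon probability space. We then show that the bound $\kappa_0$ is exact, that the Riesz--Haviland theorem fails for a Noetherian subring of $\RR(X,Y)$, and that the existence of a representing measure cannot be tested on countably generated subalgebras.
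\end{abstract}
\maketitle

\section*{Introduction}

\noindent
Let $A$ be a unital commutative real algebra. We give its set of characters $X(A)$ the weakest topology in which all the functions $\hat a:\alpha\mapsto\alpha(a)$ are continuous. For a quadratic module $Q$ in $A$ put $K_Q:=\{\alpha\in X(A):\alpha(Q)\subseteq[0,\infty)\}$; every closed subset of $X(A)$ has this form. A linear functional $L$ on $A$ with $L(1)=1$ is called \emph{locally $Q$-representable} if, for each finitely generated subalgebra $S$, the restriction $L|_S$ is integration against a Radon measure on $K_{Q\cap S}\subseteq X(S)$. This paper is about the following local-to-global question.

\begin{probl}\label{P}
Let $L$ be locally $Q$-representable. Is there a probability measure $\nu$ on $K_Q$ such that $L(a)=\int\hat a\,\dd\nu$ for all $a\in A$?
\end{probl}

In increasing order of strength, one may ask for a measure on the cylinder $\sigma$-algebra of $K_Q$, for a $\tau$-additive Borel measure, or for a Radon measure. Local representability is necessary in all three cases, and it is what the classical theorems of Riesz--Haviland and Nussbaum provide.

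For countably generated $A$ a Radon solution always exists (see \cite{AJK}, \cite{GKM}, \cite[Theorem 3.6]{IKKM}). For arbitrary $A$ the reference result is the theorem of Infusino, Kuhlmann, Kuna and Michalski \cite[Theorem 3.10]{IKKM}. It says that a representing measure on the cylinder $\sigma$-algebra of $X(A)$ exists if and only if the finite dimensional solutions can be arranged into an exact projective system which is \emph{thick}, and that a Radon one exists if and only if they can be chosen to fulfil \emph{Prokhorov's condition}. Both are conditions on an unknown family of measures. In \cite{IKKM} the first is verified when all characters of countably generated subalgebras extend to $A$, and the second when, for instance, $Q$ is Archimedean up to a countably generated subalgebra. The authors remark that they know no example in which thickness fails. Moreover, their measure on the cylinder $\sigma$-algebra is shown to live on $K_Q$ when $Q$ is countably generated, a restriction already present in \cite[Theorem 5.1]{GKM}. Later work produces Radon measures from analytic assumptions: bounds which force compact support \cite{IKKMc}, \cite{At}, or Hilbertian seminorms and nuclearity \cite{IKKMn}. For localizations of polynomial rings at arbitrary multiplicative sets, representing measures were constructed in \cite{CMN} and \cite{S15} on closed subsets of $\RR^n$, which may contain poles.

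Our main result, Theorem \ref{main}, replaces thickness and Prokhorov's condition by conditions on the pair $(A,Q)$ alone. They concern the fibres $A/(\ker\beta)A$ over the characters $\beta$ of a subalgebra $B$. Let $\kappa_0$ be the least number of null sets which cover some compact Radon probability space; it is uncountable, and it equals $2^{\aleph_0}$ under Martin's axiom. If $B$ has fewer than $\kappa_0$ generators and the fibres are bounded (e.g., Archimedean or algebraic), then Problem \ref{P} has a $\tau$-additive Borel solution for every $L$, with no countability assumption on $Q$. If $B$ is countably generated and the fibres are locally bounded, the solution is Radon. If $B$ and $Q$ are countably generated and the fibres are finitely generated, there is a solution on the cylinder $\sigma$-algebra. The key point is that, because all moments are finite, almost every fibre admits an ordering (Proposition \ref{fibre}). The fibre conditions are only claimed to be sufficient. A necessary and sufficient condition on $(A,Q)$, in the form of a Nullstellensatz, is given in Theorem \ref{null}.

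One would like to drop all assumptions. We prove that this is impossible, and we locate the boundary in three ways.
\begin{enumerate}[(1)]
\item Problem \ref{P} is solvable for all domains of transcendence degree at most one, but the Riesz--Haviland and Nussbaum theorems both fail for a Noetherian subring of $\RR(X,Y)$ (Theorem \ref{rational}). In particular, thickness is not automatic.
\item The Riesz--Haviland theorem holds for all algebras with $\kappa$ generators, or for all closed subsets of $\RR^\kappa$, if and only if $\kappa<\kappa_0$ (Theorem \ref{cardinal}). For $\kappa=\aleph_1$ it is therefore independent of ZFC.
\item Under Carleman's condition, thickness is equivalent to a sequential condition on $L$ (Proposition \ref{daniell}). In general no such criterion exists: there is a functional which is represented by a measure on $X(A)$ on each countably generated subalgebra, but not on $A$ (Theorem \ref{noreflection}).
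\end{enumerate}

Several ideas come from earlier work. Passing to a Radon measure on a compactification follows \cite[Section 3]{GKM}. The cardinal $\kappa_0$ is the one which, by Fremlin's work, governs the measure-compactness of $\RR^\kappa$ \cite[533J]{F}, and the case $B=A$ of our theorem is the same kind of covering argument. Reducing a moment problem to fibres goes back to Schm\"udgen's fibre theorem \cite{S15}, which deals with finitely generated algebras and with fibres of bounded elements. An estimate near poles, related to the one in Proposition \ref{fibre}, is used in \cite[Section 3]{CMN}. Finally, the Arens algebra $\bigcap_pL^p(0,1)$ is known to carry positive functionals and no characters \cite[Example 7]{S18}. It is the prototype of our counterexamples, but it does not contradict the Riesz--Haviland theorem, since every element is non-negative on its empty character space.

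Section \ref{prelim} fixes the terminology. Section \ref{cube} realizes exact projective systems as measures on a compact cube and studies their fibres. Section \ref{results} contains the main results on Problem \ref{P} and their applications, and Section \ref{limits} the counterexamples.

\section{Preliminaries}\label{prelim}

All algebras are unital, commutative and real, and all functionals $L$ are linear with $L(1)=1$. We allow $X(A)$ to be empty. For $K\subseteq X(A)$ we put $\Pos(K):=\{a\in A:\hat a\geq0\text{ on }K\}$.

\subsection{Exact projective systems}\

Let $I$ be the set of finitely generated subalgebras of $A$, and let $\pi_S:X(A)\to X(S)$ and $\pi_{S,T}:X(T)\to X(S)$ be the restriction maps. A choice of $d$ generators of $S$ identifies $X(S)$ with a closed subset of $\RR^d$. The \emph{cylinder $\sigma$-algebra} $\Sigma_K$ of a set $K\subseteq X(A)$ is the $\sigma$-algebra on $K$ generated by the functions $\hat a$. A Borel probability measure $\nu$ is \emph{$\tau$-additive} if $\nu(\bigcup_iU_i)=\sup_i\nu(U_i)$ for every upward directed family of open sets. Radon measures have this property.

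\begin{dfn}
A \emph{$Q$-system} is a family $\{\mu_S:S\in I\}$ of Radon probability measures $\mu_S$ on $K_{Q\cap S}$ such that $\hat a$ is $\mu_S$-integrable for all $a\in S$ and ${\pi_{S,T}}_\#\mu_T=\mu_S$ for $S\subseteq T$. It \emph{represents} $L$ if $L(a)=\int\hat a\,\dd\mu_S$ whenever $a\in S\in I$. A measure $\nu$ on $K_Q$ \emph{extends} the system if ${\pi_S}_\#\nu=\mu_S$ for all $S\in I$.
\end{dfn}

\begin{rem}\label{basic}\
\begin{enumerate}[(i)]
\item An extension to $\Sigma_{K_Q}$ is unique, because the sets $\pi_S^{-1}(E)$ with $E$ Borel form a generating algebra. A $\tau$-additive Borel extension is also unique, because each open set is a directed union of open sets of this form.
\item By \cite[Sections 1.3 and 1.4]{IKKM}, an exact system extends to $\Sigma_{X(A)}$ if and only if the induced system over the countably generated subalgebras is thick, and it extends to a Radon measure if and only if it fulfils Prokhorov's condition. So the extension theorems below assert that these conditions hold automatically.
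\item In \cite[Theorem 3.10]{IKKM} supports are prescribed by closed sets $K^{(S)}\subseteq X(S)$ with $\pi_{S,T}(K^{(T)})\subseteq K^{(S)}$. This is no more general. An exact system of representing measures on such sets, which is provided by \cite[Lemma 3.3]{IKKM}, is a $Q$-system for $Q:=\bigcup_S\Pos(K^{(S)})$, and $K_Q=\bigcap_S\pi_S^{-1}(K^{(S)})$.
\end{enumerate}
\end{rem}

\subsection{Points over ordered fields}\

A \emph{$Q$-point} of $A$ is an $\RR$-algebra homomorphism $\psi$ from $A$ to an ordered field extension of $\RR$ such that $\psi(q)\geq0$ for all $q\in Q$. Its \emph{standard part} is the map $\st\psi:A\to[-\infty,\infty]$, $a\mapsto\inf\{r\in\RR:\psi(a)\leq r\}$. The elements on which $\st\psi$ is finite form a subalgebra which is integrally closed in $A$, and $\st\psi$ is a character of this subalgebra. If it is all of $A$, we call $\psi$ \emph{bounded}; then $\st\psi\in K_Q$. We use two standard facts \cite[Sections 4.1 and 4.3]{BCR}. A preordering $P$ with $-1\notin P$ has a $P$-point. A finitely generated algebra which maps to an ordered field has a character (the Artin--Lang theorem).

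Let $B$ be a subalgebra of $A$ and $\beta\in X(B)$. We say that $\psi$ lies \emph{over} $\beta$ if $\psi|_B=\beta$, i.e., if $\psi$ factors through the \emph{fibre} $A/(\ker\beta)A$. It lies \emph{near} $\beta$ if $(\st\psi)|_B=\beta$.

\begin{dfn}\label{fibres}
Consider those $\beta\in X(B)$ over which some $Q$-point lies. The pair $(A,Q)$ has
\begin{enumerate}[(a)]
\item \emph{real fibres} over $B$ if each such $\beta$ extends to an element of $K_Q$;
\item \emph{bounded fibres} over $B$ if every $Q$-point over such a $\beta$ is bounded;
\item \emph{locally bounded fibres} over $B$ if every $Q$-point near such a $\beta$ is bounded.
\end{enumerate}
\end{dfn}

Clearly (c) implies (b), and (b) implies (a). All three hold for $B=A$.

\subsection{A covering number}\

Let $\kappa_0$ be the least cardinal $\kappa$ such that some compact Hausdorff space with a Radon probability measure is the union of $\kappa$ null sets. Then $\aleph_1\leq\kappa_0\leq2^{\aleph_0}$. Martin's axiom gives $\kappa_0=2^{\aleph_0}$. Indeed, the compact sets of positive measure form a ccc partial order, those missing a given null set are dense in it, and the members of a filter have a common point. See \cite[533J]{F} for other descriptions of $\kappa_0$.

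\section{Character space inside a compact cube}\label{cube}

\subsection{The construction}\

The space $X(A)$ is a subspace of the compact cube $Z:=[-\infty,\infty]^A$. We write $\bar a$ for the coordinate function $z\mapsto z_a$ on $Z$. A Radon probability measure $\mu$ on $Z$ is \emph{admissible} if every $\bar a$ is integrable and $a\mapsto\bar a$ is a unital $\RR$-algebra homomorphism modulo null functions. In that case $\bar a\in L^p(\mu)$ for all $p<\infty$, and
$$P_\mu:=\{a\in A:\bar a\geq0\ \ \mu\text{-a.e.}\}$$
is a preordering. If $\mu(C)>0$, then the conditioned measure $\mu_C:=\mu(\,\cdot\cap C)/\mu(C)$ is again admissible and $P_\mu\subseteq P_{\mu_C}$.

\begin{lem}\label{corr}\
\begin{enumerate}[(i)]
\item $Q$-systems $\{\mu_S\}$ correspond bijectively to admissible measures $\mu$ with $Q\subseteq P_\mu$. For $a_1,\dots,a_d\in S$, the law of $(\hat a_1,\dots,\hat a_d)$ under $\mu_S$ is the law of $(\bar a_1,\dots,\bar a_d)$ under $\mu$.
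\item \textup{(Cf.\ \cite[Lemma 3.3]{IKKM}.)} Every locally $Q$-representable functional is represented by a $Q$-system.
\end{enumerate}
\end{lem}

\begin{proof}
(i) A $Q$-system gives consistent laws for all finite families of coordinates. By the theorems of Stone--Weierstrass and Riesz, they are the marginals of a unique Radon measure $\mu$ on $Z$. Each required identity or inequality involves finitely many coordinates, so $\mu$ is admissible and $Q\subseteq P_\mu$. Conversely, let $\mu$ be given, let $a_1,\dots,a_d$ generate $S$, and let $\mu_S$ be the law of $(\bar a_1,\dots,\bar a_d)$. If $p$ is a polynomial with $p(a_1,\dots,a_d)\in Q$, then $p\geq0$ on $\supp\mu_S$. This applies to $\pm p$ when $p(a_1,\dots,a_d)=0$. Hence $\supp\mu_S\subseteq K_{Q\cap S}$. The stated equality of laws follows from admissibility, and it implies exactness.

(ii) For each $S\in I$ choose a measure on $K_{Q\cap S}$ representing $L|_S$, and move it to $Z$ by setting the coordinates outside $S$ equal to $0$. Let $\mu$ be the weak$^*$ limit of a subnet of this net of measures. Fix a finite set $F\subseteq A$. For $S\supseteq F$, the $F$-marginals are carried by the closed set $K_{Q\cap\langle F\rangle}\subseteq\RR^F$ and all have the moments prescribed by $L$. So they are uniformly tight, and each polynomial is uniformly integrable. Therefore the $F$-marginal of $\mu$ is carried by the same set and has the same moments. Thus $\mu$ is admissible, $Q\subseteq P_\mu$, and (i) applies.
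\end{proof}

\begin{lem}\label{support}
Let $\mu$ be admissible.
\begin{enumerate}[(i)]
\item $K_{P_\mu}\subseteq\supp\mu$.
\item Every $z\in\supp\mu$ is the standard part of a $P_\mu$-point.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $\alpha\in X(A)\setminus\supp\mu$, then $\sum_{a\in F}(a-\alpha(a))^2-\varepsilon\in P_\mu$ for some finite $F\subseteq A$ and some $\varepsilon>0$. The character $\alpha$ is negative on this element.

(ii) Choose an ultrafilter $\mathcal U$ on $Z$ containing all conull sets and all neighbourhoods of $z$. Let $\psi(a)$ be the class of $\bar a$, redefined as $0$ where it is infinite, in the ordered field $\RR^Z/\mathcal U$. Then $\psi$ is a $P_\mu$-point and $\st\psi(a)=\lim_{\mathcal U}\bar a=z_a$.
\end{proof}

\begin{lem}\label{trace}
Let $\mu$ correspond to a $Q$-system. If every compact subset of $Z$ of positive measure meets $K_Q$, then $\nu(E\cap K_Q):=\mu(E)$, for $E\subseteq Z$ Borel, defines a $\tau$-additive Borel probability measure on $K_Q$ which extends the system.
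\end{lem}

\begin{proof}
By inner regularity, Borel sets disjoint from $K_Q$ are $\mu$-null. So $\nu$ is a well-defined probability measure, and it has the marginals $\mu_S$. Given a directed family of open sets $U_i\subseteq K_Q$, let $V_i$ be the largest open subset of $Z$ with $V_i\cap K_Q=U_i$. The $V_i$ are directed, so $\nu(\bigcup U_i)=\mu(\bigcup V_i)=\sup\mu(V_i)=\sup\nu(U_i)$.
\end{proof}

\subsection{The fibres}\

The next result treats all elements of $A$ at once, although the exceptional sets are indexed only by the generators of $B$.

\begin{prop}\label{fibre}
Let $\mu$ be admissible and let $B$ be the subalgebra generated by a set $G\subseteq A$. There are $\mu$-null Borel sets $Z_F\subseteq Z$, indexed by the finite sets $F\subseteq G$, with the following property. For each $z\notin\bigcup_FZ_F$ there is $\beta\in X(B)$ with $\beta(g)=z_g$ for all $g\in G$, and some $P_\mu$-point of $A$ lies over $\beta$.
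\end{prop}

\begin{proof}
Let $F\subseteq G$ have $d$ elements and let $\mu_F$ be the law of $(\bar g)_{g\in F}$ on $\RR^F$. Denote by $\Gamma_n(u)$ the half-open dyadic cube of side $2^{-n}$ containing $u\in\RR^F$. For $m\in\NN$, the cube $[-m,m)^F$ consists of $(2m)^d2^{nd}$ such cubes. Hence those of its points which violate
\begin{equation}\label{mass}
\mu_F(\Gamma_n(u))\geq2^{-n(d+1)}
\end{equation}
form a set of measure at most $(2m)^d2^{-n}$. By the Borel--Cantelli lemma, almost every $u$ satisfies \eqref{mass} for all large $n$. Let $Z_F$ be the set of $z\in Z$ for which $z|_F$ is not such a point of $\RR^F$.

Let $z\notin\bigcup_FZ_F$, and let $\mathfrak a$ be the ideal of $A$ generated by the elements $g-z_g$ with $g\in G$. We claim that the preordering $P_\mu+\mathfrak a$ does not contain $-1$. Otherwise
$$-1=p+\sum_{g\in F}(g-z_g)a_g$$
with $p\in P_\mu$, $a_g\in A$ and $F\subseteq G$ finite. Put $d:=|F|$, $u:=z|_F$ and $h:=\sum_{g\in F}|\bar a_g|$. Almost everywhere on the set where $(\bar g)_{g\in F}\in\Gamma_n(u)$ we have $1\leq2^{-n}h$. Chebyshev's inequality gives
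$$\mu_F(\Gamma_n(u))\leq2^{-n(d+2)}\int h^{d+2}\,\dd\mu .$$
The integral is finite, so this contradicts \eqref{mass} for large $n$.

Consequently there is a $(P_\mu+\mathfrak a)$-point $\psi$. It vanishes on $\mathfrak a$, so $\psi(g)=z_g$ for $g\in G$. Hence $\beta:=\psi|_B$ is real valued, and $\psi$ lies over it.
\end{proof}

\section{The fibrewise approach to the moment problem}\label{results}

\subsection{Main results on Problem \ref{P}}\

\begin{thm}\label{main}
Let $A$ be an algebra and $Q$ a quadratic module in $A$.
\begin{enumerate}[(i)]
\item If each countable subset of $A$ lies in a countably generated subalgebra over which $(A,Q)$ has real fibres, then every $Q$-system extends uniquely to a probability measure on $\Sigma_{K_Q}$.
\item If $(A,Q)$ has bounded fibres over a subalgebra with fewer than $\kappa_0$ generators, then every $Q$-system extends uniquely to a $\tau$-additive Borel probability measure on $K_Q$.
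\item If $(A,Q)$ has locally bounded fibres over a countably generated subalgebra, then every $Q$-system extends uniquely to a Radon probability measure on $K_Q$.
\end{enumerate}
In each case, a functional $L$ has a representing measure of the stated kind on $K_Q$ if and only if it is locally $Q$-representable.
\end{thm}

\begin{proof}
Uniqueness is Remark \ref{basic}-(i), and the last sentence follows from (i)--(iii) and Lemma \ref{corr}-(ii). Let $\mu$ be the admissible measure of the given system. Since $Q\subseteq P_\mu$, every $P_\mu$-point is a $Q$-point.

(i) The $\sigma$-algebra $\Sigma_{K_Q}$ is the trace of the product $\sigma$-algebra of $Z$. So it suffices to show that a set $E$ in the latter with $E\cap K_Q=\emptyset$ is null; then $\nu(E'\cap K_Q):=\mu(E')$ is the desired extension. The set $E$ depends only on a countable set $G$ of coordinates. After enlarging $G$, we may assume that the fibres over $B:=\langle G\rangle$ are real. By Proposition \ref{fibre}, for almost every $z$ there is $\alpha\in K_Q$ with $\alpha|_G=z|_G$. As $\alpha\notin E$, also $z\notin E$.

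(ii) Let $G$ generate the subalgebra $B$ in question, with $|G|<\kappa_0$. Let $C\subseteq Z$ be compact with $\mu(C)>0$, and apply Proposition \ref{fibre} to $\mu_C$. There are fewer than $\kappa_0$ sets $Z_F$, so they do not cover $Z$. Hence some $P_{\mu_C}$-point $\psi$ lies over a character of $B$. It is a $Q$-point, so it is bounded. By Lemma \ref{support}-(i),
$$\st\psi\in K_{P_{\mu_C}}\subseteq K_Q\cap\supp\mu_C\subseteq K_Q\cap C .$$
Now apply Lemma \ref{trace}.

(iii) Let $G$ be a countable generating set of the subalgebra $B$ in question. The Borel set $Y:=\supp\mu\setminus\bigcup_FZ_F$ has measure one. Let $z\in Y$, and let $\beta$ be as in Proposition \ref{fibre}, so that some $Q$-point lies over $\beta$. By Lemma \ref{support}-(ii) we have $z=\st\psi$ for a $Q$-point $\psi$. Since $\st\psi$ agrees with $\beta$ on $G$, it does so on $B$. Thus $\psi$ lies near $\beta$ and is bounded, i.e., $z\in K_Q$. This shows $Y\subseteq K_Q$. The measure $\nu$ of Lemma \ref{trace} is therefore defined, and it is inner regular, because $E\cap Y$ is a Borel subset of $Z$ for each Borel subset $E$ of $K_Q$.
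\end{proof}

The conclusion of (ii) can be characterized exactly: the only obstruction to Problem \ref{P} is that $K_Q$ may be empty.

\begin{thm}\label{null}
For an algebra $A$ and a quadratic module $Q$ the following are equivalent.
\begin{enumerate}[(a)]
\item Every $Q$-system extends to a $\tau$-additive Borel probability measure on $K_Q$.
\item For every quadratic module $Q'\supseteq Q$, each locally $Q'$-representable functional has a representing measure on $\Sigma_{K_{Q'}}$.
\item $K_{Q'}\neq\emptyset$ for every quadratic module $Q'\supseteq Q$ which admits a locally $Q'$-representable functional.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (a). A locally $Q'$-representable functional is represented by a $Q'$-system. This is also a $Q$-system, so it has a $\tau$-additive extension. The open sets $\{\hat q<0\}$ with $q\in Q'$ are null, hence so is their union. This gives (b), and (b) trivially implies (c). Assume (c), let $\mu$ correspond to a $Q$-system, and let $C\subseteq Z$ be compact with $\mu(C)>0$. By Lemma \ref{corr}-(i), the functional $a\mapsto\int\bar a\,\dd\mu_C$ is locally $P_{\mu_C}$-representable. So $\emptyset\neq K_{P_{\mu_C}}\subseteq K_Q\cap C$, and Lemma \ref{trace} gives (a).
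\end{proof}

\begin{cor}\label{cases}
Let $Q$ be any quadratic module in $A$. Problem \ref{P} has a $\tau$-additive Borel solution in each of the following cases:
\begin{enumerate}[(a)]
\item $A$ has fewer than $\kappa_0$ generators;
\item there is a subalgebra $B$ with fewer than $\kappa_0$ generators such that, for each $\beta\in X(B)$, the fibre $A/(\ker\beta)A$ is algebraic over $\RR$ or the image of $Q$ in it is Archimedean;
\item $A$ is a domain of transcendence degree at most one over $\RR$.
\end{enumerate}
It has a solution on $\Sigma_{K_Q}$ if
\begin{enumerate}[(a)]\setcounter{enumi}{3}
\item $Q$ is countably generated, and all fibres of $A$ over some countably generated subalgebra $B$ are finitely generated algebras.
\end{enumerate}
\end{cor}

\begin{proof}
In case (a) take $B=A$. In case (b) the fibres are bounded, since an element of an ordered field which is algebraic over $\RR$ is real. In case (c), either $A$ is algebraic and we take $B=\RR$, or we take $B=\RR[x]$ with $x\in A$ transcendental. Then each $a\in A$ satisfies an equation $\sum_jc_j(x)a^j=0$. As $A$ is a domain, we may cancel common factors and assume that the $c_j$ have no common root. So all fibres are algebraic.

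In case (d), let $T$ be a countably generated subalgebra containing $B$ and generators of $Q$. Suppose that a $Q$-point lies over $\beta\in X(T)$. The fibre over $\beta$ is a quotient of the fibre over $\beta|_B$, so it is finitely generated. By the Artin--Lang theorem $\beta$ extends to a character of $A$. This character is non-negative on the generators of $Q$, because $\beta$ is. Thus Theorem \ref{main}-(i) applies.
\end{proof}

The last step of this proof shows that Theorem \ref{main}-(i) also contains the surjectivity criterion of \cite[Remark 3.12-(i)]{IKKM} for countably generated $Q$.

\subsection{Riesz--Haviland theorem}\

\begin{cor}\label{RH}
Let $K\subseteq X(A)$ be closed, and suppose that $(A,\Pos(K))$ satisfies the hypothesis of one of the three parts of Theorem \ref{main}. Then $L$ has a representing measure of the corresponding kind on $K$ if and only if $L(\Pos(K))\subseteq[0,\infty)$.
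\end{cor}

\begin{proof}
For $Q:=\Pos(K)$ we have $K_Q=K$ and $Q\cap S=\Pos(\overline{\pi_S(K)})$. By the Riesz--Haviland theorem for finitely generated algebras \cite[Theorem 1.14]{S17}, $L$ is locally $Q$-representable if and only if it is non-negative on $Q$.
\end{proof}

\subsection{Nussbaum theorem}\

We say that $L$ satisfies \emph{Carleman's condition} if $A$ has a generating set $G$ with $\sum_nL(g^{2n})^{-1/2n}=\infty$ for all $g\in G$. If moreover $L(Q)\subseteq[0,\infty)$, then for each finite $F\subseteq G$ the restriction of $L$ to $\langle F\rangle$ has exactly one representing measure, and this measure is carried by $K_{Q\cap\langle F\rangle}$ \cite[Theorem 3.16]{IKKM}. So $L$ is represented by exactly one $Q$-system, and Theorem \ref{main} yields the following.

\begin{cor}\label{Nuss}
Let $L$ be non-negative on $Q$ and satisfy Carleman's condition. Under the hypothesis of any part of Theorem \ref{main}, $L$ has a unique representing measure of the corresponding kind on $K_Q$.
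\end{cor}

For an arbitrary algebra, thickness can in this setting be expressed through $L$ alone.

\begin{prop}\label{daniell}
Let $K\subseteq X(A)$ be closed. Let $L$ be non-negative on $\Pos(K)$ and satisfy Carleman's condition. Then $L$ has a representing measure on $\Sigma_K$ if and only if
\begin{equation}\label{D}
\sum_nL(a_n)\geq L(b)\quad\text{whenever }a_n\in\Pos(K),\ b\in A\text{ and }\sum_n\hat a_n\geq\hat b\text{ on }K .
\end{equation}
\end{prop}

\begin{proof}
Necessity is monotone convergence. For sufficiency, let $\{\mu_S\}$ be the $\Pos(K)$-system of $L$ and put $K_S:=\overline{\pi_S(K)}$. Let $\mathcal E$ be the vector lattice of functions $f\circ\pi_S$ on $K$, where $S=\langle F\rangle$ for a finite $F\subseteq G$ and $f$ is bounded and continuous on $K_S$. Then $\ell(f\circ\pi_S):=\int f\,\dd\mu_S$ is a well-defined positive functional on $\mathcal E$. We have
\begin{equation}\label{upper}
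\int f\,\dd\mu_S=\inf\{L(a):a\in S,\ \hat a\geq f\text{ on }K_S\}.
\end{equation}
Indeed, by the Hahn--Banach theorem, $L|_S$ has a positive extension to the continuous functions on $K_S$ dominated by elements of $S$, whose value at $f$ is this infimum. These functions form an adapted space, so the extension is integration against a Radon measure on $K_S$ \cite[Chapter 1]{S17}. By determinacy that measure is $\mu_S$.

Let $h_n\in\mathcal E$ decrease pointwise to $0$ and let $\varepsilon>0$. By \eqref{upper} there are $b,a_n\in A$ with $\hat b\leq h_1$ and $\hat a_n\geq h_n-h_{n+1}$ on $K$, such that $L(b)\geq\ell(h_1)-\varepsilon$ and $L(a_n)\leq\ell(h_n-h_{n+1})+2^{-n}\varepsilon$. Now \eqref{D} gives $\lim_n\ell(h_n)\leq2\varepsilon$. By the Daniell--Stone theorem, $\ell$ is integration against a measure on $\Sigma_K$. This measure extends the system.
\end{proof}

\subsection{The Archimedean condition and localizations}\

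\begin{cor}\label{loc}
Let $B$ be a countably generated subalgebra of $A$. Suppose that $A$ is generated by elements $a$ each of which has one of the following properties:
\begin{enumerate}[(a)]
\item $a$ is integral over $B$;
\item $N-a^2\in Q$ for some $N\in\NN$;
\item $a$ is the inverse of an element of $B$.
\end{enumerate}
Then every $Q$-system extends to a Radon measure on $K_Q$, so Problem \ref{P} has a Radon solution.
\end{cor}

\begin{proof}
If a $Q$-point lies over $\beta$, then $\beta(d)\neq0$ for all $d\in B$ which are invertible in $A$. Hence, for any $Q$-point $\psi$ near $\beta$, the map $\st\psi$ is finite on the generators of type (c). It is also finite on those of types (a) and (b). So the fibres are locally bounded.
\end{proof}

Generators of types (a) and (b) already give the ``partially Archimedean'' theorem \cite[Theorem 3.25]{IKKM}, with Carleman's condition relaxed to local representability. Type (c) gives the following.

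\begin{cor}
Let $D\subseteq\RR[X_1,\dots,X_n]\setminus\{0\}$ be any multiplicative set and put $A:=D^{-1}\RR[X_1,\dots,X_n]$. Let $\rho$ be a Borel probability measure on $\RR^n$ for which every element of $A$ is defined almost everywhere and integrable. Then the union of the zero sets of all $d\in D$ is $\rho$-null, and $\rho$ is a Radon measure on $X(A)$.
\end{cor}

\begin{proof}
The images of $\rho$ in the spaces $X(S)$ form a $\sum A^2$-system. Its Radon extension lives on a $\sigma$-compact subset of $X(A)=\{x\in\RR^n:d(x)\neq0\text{ for all }d\in D\}$, and its image in $\RR^n$ is $\rho$.
\end{proof}

Thus the solutions of the rational moment problem found in \cite[Theorem 2]{CMN} and \cite[Section 3]{S15} always live on the character space, even if $D$ is uncountably generated.

\begin{rem}
In \cite[Open Question 3.26]{IKKM} it is asked whether Prokhorov's condition implies the hypothesis of the partially Archimedean theorem. We read this as asking for generating subalgebras $G_{\rm a}$, Archimedean with respect to a quadratic module on which $L$ is non-negative, and $G_{\rm c}$, countably generated. The answer is no. Let $A=\RR[X_t:t\in\Omega]$ with $\Omega$ uncountable. Let $\nu$ be the Radon law of $(\gamma\varepsilon_t)_t$, where $\gamma$ is standard Gaussian and the $\varepsilon_t$ are fair signs, all independent, and let $L$ be its moment functional. An element $a\in G_{\rm a}$ satisfies $L(a^{2n})\leq N^{2n}$ for some $N$ and all $n$, so it is essentially bounded. For each choice of signs it is a polynomial in $\gamma$, so it equals $a(0)$ almost surely. The image of $A$ in $L^2(\nu)$ would then have countable dimension, whereas the $X_t$ are orthonormal.
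\end{rem}

\section{Optimality}\label{limits}

Let $\Delta:=\{0,1\}^{\NN}$, with $\NN=\{1,2,\dots\}$, carry the coin-tossing measure $\lambda$. Let $\Delta_0$ be the countable dense set of sequences which are eventually zero. We use repeatedly that a compactly supported measure on $\RR$ is determined by its moments. Note also that a random variable $g$ with $e^{c|g|}$ integrable for some $c>0$ has $\|g\|_{2n}=O(n)$, so its Carleman series diverges.

\subsection{Rational functions in two variables}\

\begin{thm}\label{rational}
There are a Noetherian domain $A$ with $\RR[X,Y]\subseteq A\subseteq\RR(X,Y)$, whose characters separate its elements, and a functional $L$ on $A$, such that
\begin{enumerate}[(i)]
\item $L$ is non-negative on $\Pos(X(A))$ and satisfies Carleman's condition;
\item $L$ has no representing measure on the cylinder $\sigma$-algebra of $X(A)$.
\end{enumerate}
In particular, $L$ is locally $\sum A^2$-representable, but its exact projective system of representing measures is not thick.
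\end{thm}

\begin{proof}
\emph{The algebra.} For $\omega\in\Delta$ put $\xi(\omega):=\sum_n\omega_n5^{-n}$ and $\eta(\omega):=\sum_nn\,\omega_n5^{-n}$. Suppose that $\omega,t\in\Delta$ first differ in position $n$. From $\sum_{j\geq1}5^{-j}=\frac14$ and $\sum_{j\geq1}j5^{-j}=\frac5{16}$ we get
\begin{equation}\label{slope}
\tfrac34\,5^{-n}\leq|\xi(\omega)-\xi(t)|\leq\tfrac54\,5^{-n},\qquad
\left|\frac{\eta(\omega)-\eta(t)}{\xi(\omega)-\xi(t)}-n\right|\leq\frac12 .
\end{equation}
Define
$$a_t:=\frac{Y-\eta(t)}{X-\xi(t)},\qquad A_0:=\RR[X,Y,a_t:t\in\Delta\setminus\Delta_0].$$
Substituting $(\xi(\omega),\eta(\omega))$ for $(X,Y)$, we regard each $f\in A_0$ as a function $f(\omega)$. It is defined and continuous outside a finite subset of $\Delta\setminus\Delta_0$. By \eqref{slope}, $a_t(\omega)\to\infty$ as $\omega\to t$, and $e^{a_t/2}$ is $\lambda$-integrable. Let $M$ be the multiplicative set of all $f\in A_0$ with $\inf_{\Delta_0}f>0$, and put $A:=M^{-1}A_0$. For $f\in M$ the function $1/f$ is bounded, by density of $\Delta_0$. So each $f\in A$ is continuous outside a finite subset of $\Delta\setminus\Delta_0$ and lies in every $L^p(\lambda)$ with $p<\infty$.

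\emph{The characters.} We claim that $X(A)$ consists of the evaluations at points of $\Delta_0$. Let $\alpha\in X(A)$. For finite $F\subseteq A_0$, the element $\sum_{f\in F}(f-\alpha(f))^2$ is annihilated by $\alpha$, so it is not in $M$. Hence there is a net $(d_i)$ in $\Delta_0$ with $f(d_i)\to\alpha(f)$ for all $f\in A_0$. We may assume that $d_i\to t\in\Delta$. If $t\notin\Delta_0$, then $a_t(d_i)\to\infty$, which is impossible. So $t\in\Delta_0$, and $\alpha$ is evaluation at $t$ on $A_0$, hence on $A$.

\emph{The functional.} Put $L(f):=\int f\,\dd\lambda$. If $f\geq0$ on $\Delta_0$, then $f\geq0$ almost everywhere by continuity. The generators $X$, $Y$, $a_t$ and $1/f$ with $f\in M$ are exponentially integrable. This proves (i). Under a representing measure on the countable set $X(A)$, the law of $\hat X$ would be purely atomic. But it would have the moments of the compactly supported atomless measure $\xi_\#\lambda$. This proves (ii).

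\emph{Zeros of polynomials.} A non-zero $p\in\RR[X,Y]$ vanishes at only finitely many points of $\Delta$. To see this, fix $t\in\Delta$ and write
$$p(\xi(t)+h,\eta(t)+hs)=h^m\big(p_0(s)+h\,r(h,s)\big)$$
with polynomials $p_0\neq0$ and $r$. Take $h=\xi(\omega)-\xi(t)$ and let $s$ be the slope in \eqref{slope}. As $\omega\to t$ we have $|h|=O(5^{-n})$ and $s=n+O(1)$. So $p_0(s)$ stays away from $0$, while $h\,r(h,s)\to0$. Thus the zeros of $p$ have no accumulation point in the compact space $\Delta$. It follows that no non-zero element of $A$ vanishes on all of $\Delta_0$.

\emph{The Noetherian property.} A non-zero ideal $\mathfrak b$ of $A_0$ contains a non-zero polynomial $p$. For $t\in\Delta\setminus\Delta_0$ we have $Y-\eta(t)=a_t\,(X-\xi(t))$, so $p$ is congruent to the number $p(t)$ modulo $(X-\xi(t))A_0$. If $p(t)\neq0$, then $X-\xi(t)$ is therefore invertible in $A_0/pA_0$. Hence $A_0/pA_0$ is a localization of its subalgebra generated by $X$, $Y$ and the finitely many $a_t$ with $p(t)=0$. So it is Noetherian, and $\mathfrak b$ is finitely generated. Thus $A_0$ and its localization $A$ are Noetherian.
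\end{proof}

So Corollary \ref{cases}-(c) fails in transcendence degree two. The fibres of $A_0$ over $\RR[X,Y]$ are generated by a single element, and $\Delta_0$ is closed in $X(A_0)$. Hence $L|_{A_0}$ also shows that ``algebraic'' cannot be replaced by ``generated by one element'' in Corollary \ref{cases}-(b), and that the assumption on $Q$ is needed in Corollary \ref{cases}-(d).

\subsection{The number of generators}\

The following device turns a closed set into a whole character space.

\begin{lem}\label{roots}
Let $H\subseteq A$ and $K:=\{\alpha\in X(A):\alpha(h)\geq0\text{ for all }h\in H\}$. The algebra $A':=A[Y_h:h\in H]/(Y_h^2-h:h\in H)$ is a free $A$-module on the products $Y_F:=\prod_{h\in F}Y_h$, with $F\subseteq H$ finite. Given $L$ on $A$, put $L'(\sum_Fa_FY_F):=L(a_\emptyset)$.
\begin{enumerate}[(i)]
\item If $L$ is non-negative on $\Pos(K)$, then $L'$ is non-negative on $\Pos(X(A'))$.
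\item If $L'$ has a representing measure on $\Sigma_{X(A')}$, then $L$ has one on $\Sigma_K$.
\item If a measure on $\Sigma_K$ represents $L$ on a subalgebra $T$, then some measure on $\Sigma_{X(A')}$ represents $L'$ on $T[Y_h:h\in H\cap T]$.
\end{enumerate}
\end{lem}

\begin{proof}
The characters of $A'$ are given by $\alpha\in K$ together with $Y_h\mapsto\varepsilon_h\sqrt{\alpha(h)}$ for arbitrary signs $\varepsilon_h$. Averaging the value of $\sum_Fa_FY_F$ over the signs gives $\alpha(a_\emptyset)$, which proves (i). For (ii) push the measure forward to $K$. For (iii) take independent fair signs. Integrability holds because $(aY_F)^2\in T$ for $a\in T$ and $F\subseteq H\cap T$.
\end{proof}

\begin{thm}\label{cardinal}
For a cardinal $\kappa$ the following are equivalent.
\begin{enumerate}[(a)]
\item $\kappa<\kappa_0$.
\item Problem \ref{P} has a $\tau$-additive Borel solution whenever $A$ has at most $\kappa$ generators.
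\item If $A$ has at most $\kappa$ generators, then every $L$ which is non-negative on $\Pos(X(A))$ has a representing measure on $\Sigma_{X(A)}$.
\item If $K\subseteq\RR^\kappa$ is closed, then every $L$ on $\RR[X_i:i\in\kappa]$ which is non-negative on $\Pos(K)$ has a representing measure on $\Sigma_K$.
\end{enumerate}
For $\kappa=\aleph_1$ these statements hold under Martin's axiom with $2^{\aleph_0}>\aleph_1$, and they fail under the continuum hypothesis.
\end{thm}

\begin{proof}
We may assume that $\kappa$ is infinite. Corollary \ref{cases} shows that (a) implies (b), and (b) implies (c) as in Corollary \ref{RH}. A closed subset of $\RR^\kappa$ is defined by at most $\kappa$ polynomial inequalities, so (c) implies (d) by Lemma \ref{roots}.

Let $\kappa\geq\kappa_0$; we refute (d). Choose a compact Radon probability space $(W,\rho)$ covered by null sets $N_i$, $i\in J$, with $|J|=\kappa$. Choose open sets $U_{i,1}\supseteq U_{i,2}\supseteq\dots\supseteq N_i$ with $\rho(U_{i,n})\leq2^{-n}$. On $(W\times\Delta,\rho\otimes\lambda)$ consider the $\kappa$ random variables
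$$w_n(z,\omega):=\omega_n\quad(n\in\NN),\qquad f_i(z,\omega):=\sum_n\omega_n\one_{U_{i,n}}(z)\quad(i\in J),$$
and let $\Phi$ be the map having them as coordinates. The event $f_i\geq m$ has probability at most $2^{-m}$. So $L(p):=\int p\circ\Phi\,\dd(\rho\otimes\lambda)$ defines a functional on the polynomial algebra in $\kappa$ variables. The map $\Phi$ is finite on $W\times\Delta_0$. Let $K$ be the closure of $\Phi(W\times\Delta_0)$ in $\RR^\kappa$.

Let $p\in\Pos(K)$. Almost every $z$ lies in only finitely many of the sets $U_{i,n}$ for which $f_i$ occurs in $p$. For such a $z$ and any $\omega$, replacing a sufficiently remote tail of $\omega$ by zeros does not change $p(\Phi(z,\omega))$. Hence $p\circ\Phi\geq0$ almost everywhere, and $L(p)\geq0$.

Let $y\in K$ be the limit of a net $\Phi(z_\gamma,d_\gamma)$. By compactness we may assume that $z_\gamma\to z$, and $z\in N_i$ for some $i$. For each $m$ we eventually have $z_\gamma\in U_{i,m}$, and then $f_i\geq w_1+\dots+w_m$ at $(z_\gamma,d_\gamma)$. So the coordinates of $y$ satisfy this inequality for all $m$. As they are finite and $w_n\in\{0,1\}$, we get $(w_n)_n\in\Delta_0$ at every point of $K$. On the other hand, under a representing measure on $\Sigma_K$ the $\{0,1\}$-valued variables $w_n$ would have the joint moments of $\lambda$, hence the joint law $\lambda$. This contradicts $\lambda(\Delta_0)=0$.
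\end{proof}

\subsection{Countably generated subalgebras}\

\begin{thm}\label{noreflection}
There are an algebra $A$ and a functional $L$ on $A$ such that
\begin{enumerate}[(i)]
\item for every countably generated subalgebra $T$, some probability measure on $\Sigma_{X(A)}$ represents $L$ on $T$;
\item no measure on $\Sigma_{X(A)}$ represents $L$ on $A$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{roots} with $H=\Pos(K)$, it suffices to prove the same statement for a polynomial algebra, with a closed set $K$ in place of $X(A)$.

For $\theta\in[0,1]$ let $\nu_\theta$ be the probability measure giving the point $e^{k+\theta}$, $k\in\ZZ$, a mass proportional to $e^{-(k+\theta)^2/2}$. These are the well-known discrete solutions of the log-normal moment problem \cite{Ch}. Completing the square shows that $\int u^n\,\dd\nu_\theta=e^{n^2/2}$ for every $\theta$.

Let $\mathcal C$ be the family of non-empty compact nowhere dense subsets of $\RR$. We use variables $u$, $w_C$ and $v_{C,t}$, where $C\in\mathcal C$ and $t\in(0,1]$. Let $K$ be the set of points at which, for all $C$ and $t$, we have $w_C\in[0,1]$ and
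$$\big(w_C\neq t\text{ and }v_{C,t}=-\log|w_C-t|\big)\quad\text{or}\quad\big(w_C=t\text{ and }v_{C,t}\dist(u,C)\geq1\big).$$
Each of the two alternatives defines a closed set, so $K$ is closed. On $K$, the condition $u\in C$ forces $w_C=0$. Let $L$ be the expectation when $u$ has law $\nu_\theta$, the $w_C$ are uniform on $[0,1]$, all of these are independent, and $v_{C,t}=-\log|w_C-t|$. All moments are finite, and $L$ does not depend on $\theta$.

A countably generated $T$ involves only the variables belonging to a countable family $\mathcal C_0\subseteq\mathcal C$, and possibly $u$. By Baire's theorem there is $\theta$ such that no point $e^{k+\theta}$ lies in $\bigcup\mathcal C_0$. Take $u$ with law $\nu_\theta$ and, independently, $w_C$ uniform for $C\in\mathcal C_0$. Put $w_C:=0$ for $C\notin\mathcal C_0$. Put $v_{C,t}:=-\log|w_C-t|$ if $w_C\neq t$, and $v_{C,t}:=1/\dist(u,C)$ otherwise. The last case arises only for $C\in\mathcal C_0$, where the distance is positive, and for given $C$ and $t$ it has probability zero. This defines a random point of $K$, whose law on $\Sigma_K$ represents $L$ on $T$.

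Suppose that $\nu$ on $\Sigma_K$ represents $L$ on the whole algebra. Like every probability measure on $\RR$, the law of $u$ gives positive mass to some $C\in\mathcal C$. Indeed, either it has an atom, or we can remove small intervals around the rationals from a compact set of positive mass. Then $\nu(w_C=0)>0$. But $w_C$ has the moments of the uniform distribution, so it is uniformly distributed. This is a contradiction.
\end{proof}

This functional satisfies every necessary condition which involves only countably many elements of $A$ at a time. In particular it is non-negative on $\Pos(X(A))$ and satisfies \eqref{D}, so Carleman's condition cannot be omitted from Proposition \ref{daniell}.

\subsection{Radon measures}\

In Theorem \ref{main}-(iii) the subalgebra must be countably generated. Indeed, take $B=A=\RR[X_i:i\in\omega_1]$ and let $L$ be the moment functional of independent standard Gaussians. A compact subset of $\RR^{\omega_1}$ lies in a box $\prod_i[-c_i,c_i]$ with $c_i\in\NN$, and infinitely many $c_i$ coincide. So it is null for any representing measure. We finally show that ``locally bounded'' cannot be weakened to ``bounded''.

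\begin{exa}
Let $x$ be uniform on $[0,1]$. Given $x$, let $e_t\in\{0,1\}$, $t\in[0,1]$, be independent, with $e_t=1$ having conditional probability $\exp(-1/|x-t|)$. Let $A$ be the algebra of classes of random variables generated by $x$ and the $a_t:=e_t/(x-t)$, and let $L$ be the expectation. Since $(x-t)a_t^2=a_t$, all fibres over $\RR[x]$ are algebraic. So $L$ has a $\tau$-additive Borel representing measure on $X(A)$. The event $|a_t|>r$ has probability at most $e^{-r}$. Hence Carleman's condition holds, and every representing measure gives countably many generators their original joint law.

Let $C\subseteq X(A)$ be compact, and choose $c_t\in\NN$ with $|\hat a_t|\leq c_t$ on $C$. For $m\in\NN$ let $J_m$ be a countable dense subset of $T_m:=\{t:c_t=m\}$. All but countably many $s\in[0,1]$ are condensation points of some $T_m$. For such an $s$ there is $\delta>0$ such that infinitely many $t\in J_m$ satisfy $\delta<|t-s|<1/m$. Given $x=s$, almost surely $e_t=1$ for one of these $t$, and then $|a_t|>c_t$. Thus the event that $|a_t|\leq c_t$ for all $t\in\bigcup_mJ_m$ is null. So every compact set is null, and $L$ has no representing Radon measure.
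\end{exa}

\end{document}
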